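# Relating quarks and leptons with an arbitrary flavour group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which relations between down-type quark and charged lepton masses can follow from a flavour symmetry when the fermions and a common flavon are irreducible triplets. The group, the vacuum alignment and the complex couplings are all arbitrary. A model with realistic hierarchies either predicts the golden relation $m_b/\sqrt{m_dm_s}=m_\tau/\sqrt{m_em_\mu}$, or has the Yukawa structure of $\Delta(27)$ and predicts no relation. In the first case we find the exact form of the relation and bound its relative violation by $1.2\times10^{-4}$, which is close to optimal. We also give a $\Delta(96)$ model with a sextet flavon and one coupling per sector, in which a variant of the relation holds identically. Current running masses disfavour both forms by about five standard deviations if only Standard Model fields contribute to the running up to a flavour scale of at least 1 TeV. Both are compatible with supersymmetric running.

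## I. Introduction

The Standard Model (SM) treats quark and lepton masses as unrelated inputs. A non-Abelian flavour symmetry can link them without gauge unification, provided both sectors feel the same source of symmetry breaking (see [1] for a review). The best known example is the golden relation,

$$
\rho\equiv\frac{m_b/\sqrt{m_dm_s}}{m_\tau/\sqrt{m_em_\mu}}\approx1 . \tag{1}
$$

It has a precursor in the work of Wilczek and Zee [2] and was obtained from $A_4$ in [3,4]. Bonilla, Morisi, Peinado and Valle [5] derived it at leading order in a $T_7$ seesaw model, for a chosen hierarchy of vacuum expectation values (vevs). They attributed it to the presence of three vevs and two invariant contractions.

Later work includes:

- i) realizations of Eq. (1) from $SO(3)$ [6] and from orbifolds [7];
- ii) a different relation, $(m_s-m_d)/m_b=(m_\mu-m_e)/m_\tau$, from $\Delta(54)$ [8];
- iii) a general method for deriving mass relations near modular fixed points [9], together with the estimate that flavon models correct Eq. (1) at third order in $m_\mu/m_\tau$ and $m_s/m_b$;
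- iv) further relations from modular models with one coupling per sector [10].

These results concern a given group or the neighbourhood of a given vacuum. They do not say whether another group, or another region of parameter space, could turn the setting of [5] into a different viable relation. The question matters now that $\rho$ is known to about one percent [11].

Here we answer it for all groups and all vevs, and we replace Eq. (1) by an exact formula with an explicit error bound. We then show that a sextet flavon gives an exact relation with fewer couplings, and compare both predictions with data. The up-quark and neutrino sectors are left arbitrary, and we do not revisit the neutrino mixing predictions of [5].

## II. The model

Let $G$ be any group, finite or continuous, acting unitarily on the fields in Table I. Abelian shaping symmetries are included in $G$.

| | $Q$ | $d_R$ | $L$ | $\ell_R$ | $H$ | $\varphi$ |
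|---|---|---|---|---|---|---|
| dimension | 3 | 3 | 3 | 3 | 1 | $N$ |

*Table I: Field content. All representations are irreducible, and they need not be equivalent.*

We take canonical kinetic terms and the general Yukawa Lagrangian linear in the flavon,

$$
\mathcal L=\sum_{a=1}^{n_d}\frac{y_a^d}{\Lambda}(\overline Q d_R\varphi)_aH+\sum_{a=1}^{n_\ell}\frac{y_a^\ell}{\Lambda}(\overline L\ell_R\varphi)_aH+{\rm h.c.}, \tag{2}
$$

where $n_d$ and $n_\ell$ count the invariant contractions. The couplings and the vev are arbitrary complex quantities. Hence $\varphi$ may equally stand for a multiplet of Higgs doublets or of modular forms. The model of [5] has $N=3$ and $n_d=n_\ell=2$.

Write $r_\ell=m_\mu/m_\tau$ and $r_d=m_s/m_b$. We call a set of six nonzero masses *realistic* if

$$
0.05\le r_\ell\le0.065,\qquad \frac{m_e}{m_\mu}\le0.01,\qquad r_d\le0.025,\qquad\frac{m_d}{m_s}\le0.1 . \tag{3}
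$$

The measured ratios at $M_Z$ are $0.0589$, $0.0047$, $0.0188$ and $0.050$ [11]. Equation (3) by itself allows any positive value of $\rho$.

**Theorem.** *Suppose Eq. (2) gives at least one realistic spectrum. If $N=3$, exactly one of the following holds.*

*(a) $n_\ell=2$ and $n_d\le2$. Every realistic spectrum of the model then satisfies*

$$
|\ln\rho|\le0.55\,(r_\ell^3+r_d^3). \tag{4}
$$

*(b) $n_\ell=3$. Then $G$ acts on $\varphi$ as $\Delta(27)$ up to phases, and the model reproduces every realistic spectrum.*

*Moreover, $N=3$ is forced if either sector has more than one contraction, or if $(Q,d_R)$ and $(L,\ell_R)$ transform alike.*

The proof occupies Secs. II A–D, where we set $N=3$, and the two appendices.

### A. Form of the mass matrices

Consider one sector, with masses $m_1\le m_2\le m_3$, and write $M(\varphi)=\sum_k\varphi_kT_k$. Invariance means $M(g\varphi)=U_L(g)M(\varphi)U_R(g)^\dagger$. For any two invariant couplings $T$ and $T'$, Schur's lemma gives

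$$
\sum_kT'_kT_k^\dagger\propto\mathbb 1,\qquad\sum_kT_k^\dagger T'_k\propto\mathbb 1,\qquad{\rm tr}(T_k^\dagger T'_l)\propto\delta_{kl}. \tag{5}
$$

Only mass ratios matter, so we normalize ${\rm tr}(T_k^\dagger T_l)=\delta_{kl}$ and $|\varphi|=1$. Then

$$
\sum_im_i^2=1,\qquad\sum_kT_kT_k^\dagger=\sum_kT_k^\dagger T_k=\frac N3\,\mathbb 1 . \tag{6}
$$

Put $\epsilon=m_1^2+m_2^2$. We show that the mild hierarchy $\epsilon\le0.1$ already fixes the form of $M$.

*Step 1: the group permutes a basis.* Define

$$
\Phi(Y)=\sum_kT_kYT_k^\dagger
$$

on Hermitian matrices, with the trace inner product. This map intertwines conjugation by $U_R$ and by $U_L$. Its nine squared singular values sum to $\sum_{kl}|{\rm tr}\,T_k^\dagger T_l|^2=3$. By Eq. (6), $\Phi$ and its adjoint both fix $\mathbb 1$. The squared singular values on traceless matrices therefore sum to 2.

Let $\chi,\psi$ be unit vectors with $\chi^\dagger M\psi=m_3$. The traceless matrices $X=\chi\chi^\dagger-\mathbb 1/3$ and $Y=\psi\psi^\dagger-\mathbb 1/3$ have squared norm $2/3$, and

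$$
{\rm tr}[X\Phi(Y)]=\sum_k|\chi^\dagger T_k\psi|^2-\frac13\ge m_3^2-\frac13=\frac23-\epsilon .
$$

The largest singular value on traceless matrices thus obeys $\kappa\ge1-3\epsilon/2$, so $\kappa^2>2/3$. Its left and right singular subspaces are $G$-invariant and have dimension at most two.

There is no invariant real line of traceless Hermitian matrices. Indeed, if $G$ sends $Z$ to $\pm Z$, Schur's lemma gives $Z^2\propto\mathbb 1$. Three eigenvalues $\pm c$ can sum to zero only for $c=0$.

Each singular subspace therefore has dimension two, with an orthonormal basis $Z_1,Z_2$. The group sends $i[Z_1,Z_2]$ to plus or minus itself, so this commutator vanishes. In a suitable basis the subspace consists of all traceless diagonal matrices. Hence $U_L$ and $U_R$ permute basis vectors up to phases, and irreducibility makes both permutation actions transitive.

*Step 2: the two permutations agree.* On diagonal matrices $\Phi$ acts as the doubly stochastic matrix $P_{ij}=\sum_k|(T_k)_{ij}|^2$, whose singular values are $1,\kappa,\kappa$. The group permutes its rows and columns without changing it. By transitivity, every row satisfies

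$$
\max_jP_{ij}\ge\sum_jP_{ij}^2=\frac{1+2\kappa^2}{3}\ge1-2\epsilon>\frac12 . \tag{7}
$$

These three large entries lie in different columns, and we relabel the columns to put them on the diagonal. Each $g$ then induces the same permutation $\pi(g)$ on rows and on columns.

*Step 3: the invariant couplings.* By Step 2, the diagonal part of $M(\varphi)$ is itself an invariant coupling. By the last relation in Eq. (5), the map $\varphi\mapsto(M_{11},M_{22},M_{33})$ is proportional to a unitary one. We choose the flavon basis so that $M_{ii}=u\varphi_i$, with $|u|^2=P_{ii}$. The group permutes the $\varphi_i$, up to phases, by the same $\pi$.

Now apply Eq. (5) to the invariant ${\rm diag}(\varphi)$ and any other invariant $T'$. It gives

$$
(T'_j)_{ij}=(T'_i)_{ij}=(T'_j)_{ii}=0\qquad(i\ne j).
$$

The only surviving components have three equal or three distinct indices.

Finally, $\pi(G)$ contains a three-cycle. After rephasing the bases, a corresponding group element acts on each triplet as a cyclic shift times an overall phase. The three phases cancel in the coupling, because ${\rm diag}(\varphi)$ is invariant. Every invariant is therefore cyclically symmetric, and

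$$
M=\begin{pmatrix}u\varphi_1&v\varphi_3&w\varphi_2\\ w\varphi_3&u\varphi_2&v\varphi_1\\ v\varphi_2&w\varphi_1&u\varphi_3\end{pmatrix},\qquad|v|^2+|w|^2=1-|u|^2\le2\epsilon . \tag{8}
$$

The group may impose further linear conditions on $v$ and $w$.

This pattern is familiar from $\Delta(27)$, and as Vinberg's normal form for generic $3\times3\times3$ tensors under $SL(3,\mathbb C)^3$ [12]. Triplet couplings were also computed group by group in [13]. The argument above gives the form in unitary bases, for all invariants at once, without using any list of groups.

### B. Flavon alignment

We next deduce the alignment from the masses. Equation (3) gives $\epsilon_\ell\le0.0043$ and $\epsilon_d\le0.00064$. In each sector, label the basis so that $|\varphi_3|$ is the largest component. Splitting Eq. (8) into diagonal and off-diagonal parts yields

$$
\sqrt{1-\epsilon}=m_3\le|\varphi_3|+\sqrt{2\epsilon}.
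$$

Thus $|\varphi_3|\ge0.90$ in the lepton basis and $|\varphi_3|\ge0.96$ in the quark basis.

These two flavon bases coincide up to phases and ordering. To see this, note that the angle between their third vectors is at most $\arccos0.90+\arccos0.96<45^\circ$. The doubly stochastic matrix of squared overlaps then has an entry above $1/2$, and by transitivity it has one in every row. As in Step 2, we can order the bases so that $G$ permutes them identically.

Let $\Pi_i^d$ and $\Pi_i^\ell$ be the projectors on the basis vectors. The operator $\sum_i\Pi_i^d\Pi_i^\ell$ commutes with $G$ and has positive trace, so it is a nonzero multiple of $\mathbb 1$. Applying it to the lepton basis vectors gives $\Pi_i^d=\Pi_i^\ell$.

The moduli of $p=\varphi_1/\varphi_3$ and $q=\varphi_2/\varphi_3$ are therefore common to both sectors. With $\hat v=v/u$ and $\hat w=w/u$, write

$$
\hat M\equiv\frac{M}{u\varphi_3}=\begin{pmatrix}B&0\\0&1\end{pmatrix}+E,\qquad B=\begin{pmatrix}p&\hat v\\ \hat w&q\end{pmatrix}.
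$$

The operator norm of $E$ is at most $\eta S$, where

$$
S=|p|+|q|,\qquad\eta^2=|\hat v|^2+|\hat w|^2 .
$$

Equation (8) gives $\eta_d\le0.036$ and $\eta_\ell\le0.094$. Since $|p|^2+|q|^2<0.09$, the singular values $s_1\le s_2$ of $B$ are below one.

By Weyl's inequality, a perturbation moves each singular value by at most its operator norm. The singular values of $\hat M$ thus satisfy

$$
|\hat m_i-s_i|\le\eta S\quad(i=1,2),\qquad1\le\hat m_3\le1+\eta S, \tag{9}
$$

where the lower bound on $\hat m_3$ follows from $\hat M_{33}=1$.

The moduli of the diagonal entries of $B$ sum to at most $s_1+s_2$. In the quark sector, Eqs. (3) and (9) then give $S\le0.0275(1+\eta_dS)+2\eta_dS$, so that

$$
|p|+|q|<0.03 . \tag{10}
$$

A vev close to a coordinate axis, as assumed in [5], is thus necessary for every group.

### C. Allowed contractions

Suppose that $|v|=|w|$ in the lepton sector, including the case $v=w=0$. Then $|\det B|\ge|\hat v|^2-|pq|$, and

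$$
(s_2-s_1)^2={\rm tr}BB^\dagger-2|\det B|\le S^2 .
$$

Equations (9) and (10) imply

$$
\frac{m_\mu-m_e}{m_\tau}\le S(1+2\eta_\ell)<0.036 . \tag{11}
$$

Equation (3) requires this ratio to be at least $0.0495$, so $|v|=|w|$ is impossible.

This excludes $n_\ell=1$. It also excludes $\pi(G)=S_3$, because an odd permutation exchanges the $v$ and $w$ terms up to phases and so forces $|v|=|w|$. We conclude that $\pi(G)=Z_3$. The $v$ and $w$ terms are then separately allowed or forbidden, and at least one is allowed for the leptons.

Since both terms are cyclically symmetric, it remains to test them against elements with $\pi(g)=1$. Let such an element multiply $\overline L_i,\ell_{Ri},\varphi_i$ by phases $\alpha_i,\beta_i,\gamma_i$, where $\alpha_i\beta_i\gamma_i=1$. With indices modulo 3, the invariance conditions are

$$
v:\ \ \frac{\beta_{i+1}}{\beta_i}=\frac{\gamma_i}{\gamma_{i+2}},\qquad\qquad w:\ \ \frac{\beta_{i+1}}{\beta_i}=\frac{\gamma_{i+2}}{\gamma_{i+1}} . \tag{12}
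$$

The same conditions apply to the quarks, with their own $\beta_i$.

If one term is allowed, the other is allowed precisely when $\gamma_i\gamma_{i+1}=\gamma_{i+2}^2$ for all $i$ and all such elements. This means $\gamma\propto(1,\omega^k,\omega^{2k})$ with $\omega=e^{2\pi i/3}$, so that $G$ acts on the flavon as $\Delta(27)$ up to phases. The condition involves the flavon alone. Therefore $n_d=3$ implies $n_\ell=3$.

Two possibilities remain. The case $n_\ell=3$ is treated in Appendix A. Otherwise $n_\ell=2$, $n_d\le2$, and $vw=0$ in both sectors. After a cyclic relabelling of the columns and the vevs, this is the zero-diagonal matrix of [3–5].

### D. Mass relation in the down-type sector

Take $w=0$; the case $v=0$ follows by transposition. Put $x_i=|\varphi_i|^2$. Up to signs, the nine $2\times2$ minors of $M$ are $u^2\varphi_i\varphi_j$ and $v^2\varphi_i\varphi_j$ for $i<j$, together with $uv\varphi_i^2$. Hence

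$$
\sum_{i<j}m_i^2m_j^2=|uv|^2\Big(\sum_ix_i\Big)^2+(|u|^2-|v|^2)^2\sum_{i<j}x_ix_j .
$$

In terms of the Källén function $\lambda(x)=(\sum_ix_i)^2-4\sum_{i<j}x_ix_j$, all three mass invariants factorize into a coupling part and a vev part:

$$
\begin{aligned}
\sum_im_i^2&=(|u|^2+|v|^2)\sum_ix_i,\\
\lambda(m^2)&=(|u|^2-|v|^2)^2\,\lambda(x),\\
m_1m_2m_3&=|u^3+v^3|\sqrt{x_1x_2x_3}.
\end{aligned} \tag{13}
$$

For a realistic spectrum $\lambda(m^2)>0$, and so $\lambda(x)>0$. For $f=d,\ell$ define

$$
\Gamma_f=\frac{m_1m_2m_3}{\big[(\sum_im_i^2)^2\,\lambda(m^2)\big]^{3/8}},\qquad\Omega_f=\frac{\sqrt{\lambda(m^2)}}{\sum_im_i^2}.
$$

Define $\Gamma_\varphi$ and $\Omega_\varphi$ in the same way, with $m_i$ replaced by $|\varphi_i|$. With $\xi_f=|v/u|<1$ and $\theta_f=3\arg(v/u)$, Eq. (13) becomes

$$
\Gamma_f=F_f\,\Gamma_\varphi,\qquad F_f=\frac{|1+\xi_f^3e^{i\theta_f}|}{(1-\xi_f^4)^{3/4}},\qquad\Omega_f=\frac{1-\xi_f^2}{1+\xi_f^2}\,\Omega_\varphi . \tag{14}
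$$

The vev cancels between the two sectors, leaving the exact form of the golden relation,

$$
\frac{\Gamma_d}{F_d}=\frac{\Gamma_\ell}{F_\ell}. \tag{15}
$$

We now bound the factors $F_f$ using the masses alone. In either sector put

$$
r=\frac{m_2}{m_3},\qquad R=\frac{m_1m_2}{m_3^2},\qquad\sigma=\frac{m_1^2+m_2^2}{m_3^2}.
$$

Equation (3) gives $r\le0.065$, $R\le0.1r^2$ and $\sigma\le1.01r^2$. Since $\Omega_\varphi\le1$, Eq. (14) implies

$$
\frac{\xi}{1+\xi^2}\le\frac12\sqrt{1-\Omega_f^2}=\frac{\sqrt{\sigma+R^2}}{1+\sigma}\le1.0051\,r .
$$

The left side increases on $[0,1]$ and exceeds $1.0056\,r$ at $\xi=1.01r$. Thus $\xi\le1.01r$.

The definition of $\Gamma_f$ and Eq. (14) give

$$
\ln\frac{R}{\Gamma_\varphi}=\ln|1+\xi^3e^{i\theta}|-\frac34\ln(1-\xi^4)+\frac38\ln\big[(1-\sigma^2)^2-4R^2(1+\sigma)^2\big].
$$

The first term has modulus at most $1.04r^3$, and the second lies in $[0,0.79r^4]$. The square bracket lies between $1-2.09r^4$ and 1, so the third term lies in $[-0.79r^4,0]$. Altogether,

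$$
|\ln(R/\Gamma_\varphi)|\le1.04r^3+0.79r^4\le1.1r^3 .
$$

Since $\rho^2=R_\ell/R_d$, this proves Eq. (4).

The bound is close to optimal. Given realistic masses, set $\xi_d=0$ and $|\varphi_i|\propto(m_d,m_s,m_b)$. Because $\Omega_\ell<\Omega_d$, we can solve

$$
\frac{1-\xi_\ell^2}{1+\xi_\ell^2}=\frac{\Omega_\ell}{\Omega_d}.
$$

The quantities $\sum_im_i^2$, $\Omega_f$ and $\Gamma_f$ determine the three masses of a sector. A suitable $\theta_\ell$ therefore reproduces all six masses whenever

$$
\left|\frac{\Gamma_\ell}{\Gamma_d}(1-\xi_\ell^4)^{3/4}-1\right|\le\xi_\ell^3 . \tag{16}
$$

In particular, there is no second mass relation. For the measured ratios $\xi_\ell\simeq0.0558$, so $\rho$ covers an interval of half-width $0.87\times10^{-4}$. The right side of Eq. (4) is $1.16\times10^{-4}$.

### E. An exact relation from a sextet

The theorem leaves out one class: $N\ge4$, with a single coupling per sector and different assignments for quarks and leptons. We have not classified it, but it contains a particularly simple model.

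Take $G=\Delta(6n^2)$ with $n\ge4$, the smallest case being $\Delta(96)$. It is generated by permutations and by triples $(z_1,z_2,z_3)$ with $z_i^n=z_1z_2z_3=1$. Let $\mathbf 3_k$ be the triplet on which the latter act as ${\rm diag}(z_i^k)$. We assign

$$
Q,d_R\sim\mathbf 3_1,\qquad L\sim\mathbf 3_2,\qquad\ell_R\sim\mathbf 3_{-1},\qquad\varphi_{ij}\to z_iz_j^{-1}\varphi_{ij}\quad(i\ne j).
$$

Permutations act on all indices. For $n\ge4$ the six characters $z_i/z_j$ are distinct and are permuted transitively, so the sextet $\varphi$ is irreducible. An extra $Z_3$, under which $\varphi$ has charge $\omega$ and $d_R,\ell_R$ have charge $\omega^2$, forbids couplings to $\varphi^*$.

The invariants are $\sum\overline Q_id_{Rj}\varphi_{ij}$ and $\sum\overline L_i\ell_{Rk}\varphi_{ij}$, where $k\ne i,j$. Each is unique, because a sextet fits only once into a product of two triplets. The mass matrices are

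$$
M_d\propto\begin{pmatrix}0&\varphi_{12}&\varphi_{13}\\ \varphi_{21}&0&\varphi_{23}\\ \varphi_{31}&\varphi_{32}&0\end{pmatrix},\qquad
M_\ell\propto\begin{pmatrix}0&\varphi_{13}&\varphi_{12}\\ \varphi_{23}&0&\varphi_{21}\\ \varphi_{32}&\varphi_{31}&0\end{pmatrix}.
$$

Both displayed matrices have determinant $\varphi_{12}\varphi_{23}\varphi_{31}+\varphi_{13}\varphi_{21}\varphi_{32}$ and ${\rm tr}MM^\dagger=\sum|\varphi_{ij}|^2$. It follows that, for every nonzero vev,

$$
\frac{m_dm_sm_b}{(m_d^2+m_s^2+m_b^2)^{3/2}}=\frac{m_em_\mu m_\tau}{(m_e^2+m_\mu^2+m_\tau^2)^{3/2}} . \tag{17}
$$

This relation needs no hierarchy and contains no unknown phase. It is equivalent to

$$
\rho=\left(\frac{1+\sigma_\ell}{1+\sigma_d}\right)^{3/4}\simeq1.0023 .
$$

Realistic spectra exist. Take $\varphi_{12}=1$, $\varphi_{13}=\varphi_{21}=0$ and $(\varphi_{23},\varphi_{31},\varphi_{32})=(0.019,\,0.0009,\,0.056)$. Both matrices split into blocks, giving

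$$
m_d:m_s:m_b\simeq0.0009:0.019:1,\qquad m_e:m_\mu:m_\tau\simeq0.00029:0.059:1 .
$$

The example also shows that Eq. (4) cannot be extended to all $N$.

## III. Results

Table II summarizes the classification for a triplet flavon.

| Action on the flavon | $n_\ell$ | Examples | Outcome |
|---|---|---|---|
| permutes no basis | any | $A_5$, $\Sigma(168)$, $SO(3)$, $SU(3)$ | no realistic spectrum |
| $\pi(G)=S_3$ | 1 or 2 | $S_4$, $\Delta(54)$, $\Delta(6n^2)$ | no realistic spectrum |
| $\pi(G)=Z_3$ | 1 | $T_7$ with $\mathbf 3\otimes\bar{\mathbf 3}\otimes\mathbf 3$ | no realistic spectrum |
| $\pi(G)=Z_3$ | 2 | $A_4$, $T'$, $T_7$, $T_{13}$, $\Delta(48)$ | golden relation |
| $\pi(G)=Z_3$ | 3 | $\Delta(27)$ | no relation |

*Table II: Possible outcomes. The examples in the last two rows use $\mathbf 3\otimes\mathbf 3\otimes\mathbf 3$ in both sectors.*

This refines the counting rule of [5] in two ways. Two contractions are not sufficient, as $\Delta(54)$ shows, in agreement with [8]. They are also not necessary in the quark sector, since the construction leading to Eq. (16) uses only one.

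Because the intrinsic error is so small, the relation can be tested without any fit. Using the 2024 Particle Data Group input, Ref. [11] gives at $M_Z$

$$
\begin{gathered}
y_d=1.54(2)\times10^{-5},\quad y_s=3.06(4)\times10^{-4},\quad y_b=1.630(9)\times10^{-2},\\
y_e=2.7771\times10^{-6},\quad y_\mu=5.8504\times10^{-4},\quad y_\tau=9.938\times10^{-3}.
\end{gathered}
$$

Adding errors in quadrature, we find

$$
\ln\rho(M_Z)=-0.038\pm0.011 . \tag{18}
$$

The predictions apply at the flavour scale $\Lambda$. Let $t=\ln(\mu/M_Z)$ and $H_f=Y_fY_f^\dagger$. Define $[H]=H_{33}-(H_{11}+H_{22})/2$ in the mass basis of the down-type quarks or charged leptons. In the one-loop equations of the SM with right-handed neutrinos [14], all flavour-universal terms cancel in $\rho$, leaving

$$
16\pi^2\frac{d\ln\rho}{dt}=\frac32\big([H_d]-[H_u]-[H_\ell]+[H_\nu]\big)\le\frac32\big((H_\nu)_{\tau\tau}-0.99\,y_t^2\big). \tag{19}
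$$

The inequality uses $|V_{tb}|\simeq1$ and the smallness of the other charged fermion couplings.

*Standard Model running.* For $H_\nu=0$, $\rho$ decreases with the scale. Below 1 TeV the gauge couplings of [11] give

$$
16\pi^2\frac{d\ln y_t}{dt}\ge-8g_3^2-\frac94g_2^2-\frac{17}{20}g_1^2\ge-13 .
$$

With $y_t(M_Z)=0.967$, this implies $\int y_t^2\,dt\ge1.85$ between $M_Z$ and 1 TeV. The central value therefore satisfies

$$
\ln\rho(\Lambda)\lesssim-0.055\qquad(\Lambda\ge1\ {\rm TeV}), \tag{20}
$$

with the uncertainty of Eq. (18). This is about five standard deviations from both Eq. (4) and Eq. (17). The significance neglects correlations, and it would be much smaller with the more conservative 2022 errors also given in [11].

By the theorem, no choice of group, triplet alignment or phases removes this discrepancy while keeping a mass relation. It requires different running, or operators beyond Eq. (2).

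*Type-I seesaw.* Heavy neutrinos, as in [5], can act in the opposite direction to the top quark. Imposing $\rho(\Lambda)=1$ in Eq. (19), and neglecting finite threshold terms, gives the necessary condition

$$
\int_{M_Z}^{\Lambda}(H_\nu)_{\tau\tau}\,\frac{d\mu}{\mu}\ \ge\ 0.99\int_{M_Z}^{\Lambda}y_t^2\,\frac{d\mu}{\mu}+(4.0\pm1.1). \tag{21}
$$

Only neutrinos lighter than $\mu$ contribute on the left. The tau-neutrino Yukawa coupling must therefore exceed that of the top quark in the mean-square sense.

*Supersymmetric running.* Ref. [11] gives $y_e/y_d=0.408(7)$, $y_\mu/y_s=4.31(6)$ and $y_\tau/y_b=1.325(13)$ at $2\times10^{16}$ GeV. These values assume $\tan\beta=5$, superpartners at 10 TeV and no threshold corrections. They yield

$$
\rho=1.001\pm0.015, \tag{22}
$$

which agrees with both predictions.

## IV. Conclusions

We have classified the down-type quark and charged lepton mass relations generated by a common flavon triplet when all the fermions are irreducible triplets. The mass hierarchy alone fixes the form of the couplings and the alignment of the vev. For any flavour group, the golden relation is the only viable mass relation. Its exact form is Eq. (15), and at the observed mass ratios it differs from Eq. (1) by less than $1.2\times10^{-4}$.

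A $\Delta(96)$ sextet gives the exact relation (17) with a single coupling per sector. The classification of other single-coupling models with larger flavons remains open. With present quark masses, both relations require physics beyond SM running of Eq. (2). Supersymmetric running is one option that works.

## Appendix A: Three contractions

Let $n_\ell=3$ and fix any realistic spectrum. Use only the diagonal quark coupling, with $p=m_d/m_b\le0.0025$ and $q=m_s/m_b\le0.025$ real in the lepton basis. This reproduces the quark mass ratios.

For the leptons take real couplings in the rectangle

$$
0.04\le\hat v\le0.07,\qquad|\hat w|\le0.002 ,
$$

on which $\eta S<0.002$. We use Eq. (9) and $\hat v\le s_2\le({\rm tr}BB^\dagger)^{1/2}$.

- On the side $\hat v=0.04$, we have $\hat m_2/\hat m_3\le0.0473+0.002<0.05$.
- On the side $\hat v=0.07$, we have $\hat m_2/\hat m_3\ge0.068/1.002>0.065$.

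For the other two sides we use

$$
\det\hat M=(1+\hat v^3+\hat w^3)\,pq-\hat v\hat w\,(1+p^3+q^3).
$$

- On $\hat w=0.002$, the determinant is negative, because $pq\le6.25\times10^{-5}$.
- On $\hat w=-0.002$, we have $\det\hat M/\hat m_3^3>7.9\times10^{-5}$.

The target value obeys $0<R_\ell<4.3\times10^{-5}$. The continuous functions $\hat m_2/\hat m_3-r_\ell$ and $\det\hat M/\hat m_3^3-R_\ell$ therefore take opposite signs on the first and second pair of opposite sides, respectively. The Poincaré–Miranda theorem [15] states that two such functions have a common zero in the rectangle.

At that point both lepton mass ratios take their prescribed values. The overall couplings fix $m_b$ and $m_\tau$, which proves case (b).

## Appendix B: Flavons of other dimension

For $N\le2$, Eq. (6) gives $m_3^2\le N/3\le2/3$, so the spectrum is not realistic.

Now suppose $N\ge4$ and that a sector has $n\ge2$ contractions. The nine-dimensional space of mass matrices then contains $n$ copies of the flavon representation. The only possibility is $N=4$ and $n=2$, with a remaining invariant line spanned by a matrix $C$.

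By Schur's lemma, $C$ is proportional to a unitary matrix. The map $X\mapsto XC^\dagger$ takes the orthogonal complement of $C$ onto the traceless matrices. It turns the group action into conjugation by $U_L$, up to a phase. Conjugation by $U_L(g)$ on traceless matrices is therefore a sum of two equivalent representations, and all its eigenvalues have even multiplicity.

These eigenvalues are $1,1,a^{\pm1},b^{\pm1},c^{\pm1}$, with $abc=1$, and

$$
|{\rm tr}\,U_L(g)|^2=3+2\,{\rm Re}(a+b+c).
$$

If one of $a,b,c$ equals 1, say $a$, this is $5+4\,{\rm Re}\,b\ge1$.

Otherwise none of $a,b,c$ is the inverse of another. Each one different from $-1$ must then equal another, while $a=b=c$ would give multiplicity three. Up to order, the only solutions are $(-1,i,i)$ and $(-1,-i,-i)$, for which $|{\rm tr}\,U_L|^2=1$.

Thus $|{\rm tr}\,U_L|^2\ge1$ on the compact closure of $U_L(G)$, and it equals 9 at the identity. Its group average exceeds one, which contradicts irreducibility.

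We conclude that $N\ne3$ requires $n_d=n_\ell=1$. If quarks and leptons also transform alike, then $M_d\propto M_\ell$ and $r_d=r_\ell$, contrary to Eq. (3). This completes the proof of the theorem.
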